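\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\E}{\mathcal E}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}

\title{Symmetric coinvariant algebras and local Weyl modules at curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwabara computed the symmetric coinvariant algebra of a node. We consider an arbitrary reduced curve singularity, with delta invariant $\delta$. We show that its $n$-th symmetric coinvariant algebra has dimension of order $n^\delta n!$. For every dominant weight $\sum\lambda_i\omega_i$ of $\Sl_r$, its local Weyl module has dimension of order $\prod_i(\lambda_i+1)^\delta\binom ri^{\lambda_i}$. The implied constants depend only on $\delta$ and $r$.

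For $\Sl_2$ we find the exact leading term. We evaluate it at all reduced double points, and show that it can jump on a Zariski dense subset of a family of singularities.
\end{abstract}

\section{Introduction}

Let $M$ be a complex affine variety with coordinate ring $A$, and let $\m\subset A$ be the ideal of a point $0\in M$. The symmetric coinvariant algebra of $(M,0)$ is
\[
 R_n=A^{\otimes n}/\langle (A^{\otimes n})^{S_n}_+\rangle ,
\]
where $(A^{\otimes n})^{S_n}_+$ consists of the invariants that vanish at $(0,\dots,0)$. At a smooth point of a curve, $R_n$ is the regular representation of $S_n$ (\cite{Chev}). At a smooth point of a surface, Haiman proved that $\dim R_n=(n+1)^{n-1}$ (\cite{Haiman}).

Let $\g=\Sl_r=\mathfrak n_+\oplus\mathfrak h\oplus\mathfrak n_-$, and let $\lambda=\sum_{i=1}^{r-1}\lambda_i\omega_i$ be a dominant integral weight. The local Weyl module $W(\lambda)$ is the largest $\g$-integrable $(\g\otimes A)$-module generated by a vector $v_0$ with
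\[
 (\mathfrak n_+\otimes A)v_0=0,\qquad (x\otimes a)v_0=\lambda(x)a(0)v_0\quad(x\in\mathfrak h,\ a\in A).
\]
It is due to Chari and Pressley \cite{CP} in one variable and to Feigin and Loktev \cite{FL} in general. The latter proved that it is finite-dimensional and that
\begin{equation}\label{eq:FL}
 W(n\omega_1)\simeq\big((\C^r)^{\otimes n}\otimes R_n\big)^{S_n}.
\end{equation}
At a smooth point of a curve, Chari and Loktev \cite{CL} proved the dimension formula conjectured in \cite{CP}: the dimension of $W(\lambda)$ is
\[
 d(\lambda)=\prod_{i=1}^{r-1}\binom ri^{\lambda_i}.
\]

Feigin and Loktev raised the problem of describing these modules at singular points. Kuwabara \cite{Ku} solved it for the node $xy=0$ and $\lambda=n\omega_1$. His results give $\dim R_n=(n+1)!/2$, and $\dim W(n\omega_1)=(n+3)2^{n-2}$ for $\Sl_2$ and $n\ge1$. For general $A$, the fundamental modules of classical type are described in \cite{CFK}, and presentations and stable multiplicities of $R_n$ are given in \cite{Er}. Loktev \cite{Lo} proposed to regard the characters of Weyl modules as invariants of singularities. To our knowledge, the node is the only reduced curve singularity for which the growth of $\dim R_n$ was known, and even there the growth of $\dim W(\lambda)$ was not known for general $\lambda$.

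In this paper $0$ is any singular point of any reduced curve $M$. It need not be planar, Gorenstein or smoothable. Let $\delta\ge1$ be its delta invariant, the codimension of the local ring in its normalization. Our main results are the following.

\begin{theorem}\label{thm:R}
For all $n\ge1$,
\[
 \Big(\frac n{44\delta}\Big)^\delta\le\frac{\dim R_n}{n!}\le\binom{n+\delta}{\delta}.
\]
As an $S_n$-module, $R_n$ embeds in $\binom{n+\delta}\delta$ copies of $\C[S_n]$.
\end{theorem}

\begin{theorem}\label{thm:W}
There is a constant $C$, depending only on $r$ and $\delta$, such that for every dominant weight $\lambda$ of $\Sl_r$,
\[
 C^{-1}\prod_{i=1}^{r-1}(\lambda_i+1)^\delta\le\frac{\dim W(\lambda)}{d(\lambda)}\le C\prod_{i=1}^{r-1}(\lambda_i+1)^\delta .
\]
\end{theorem}

Let $\widetilde M$ be the normalization of $M$, and let $h(n)$ be the length of the fiber of $S^n\widetilde M\to S^nM$ over $n[0]$. We show that $v(A)=\lim h(n)/n^\delta$ exists and is positive.

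\begin{theorem}\label{thm:sl2}
For $\g=\Sl_2$ and $n\to\infty$,
\[
 \dim W(n\omega_1)\sim v(A)\,2^n\,(n/4)^\delta .
\]
\end{theorem}

\begin{theorem}\label{thm:v}
\begin{enumerate}
\item For the double points $y^2=x^{2\delta}$ and $y^2=x^{2\delta+1}$, we have $v(A)=\delta^{-\delta}$. For the coordinate axes in $\C^{\delta+1}$, we have $v(A)=1/\delta!$.
\item There is an irreducible algebraic family of curve singularities with nine branches and $\delta=11$ in which $v(A)$ exceeds its very general value on a Zariski dense set.
\end{enumerate}
\end{theorem}

Thus the order of growth depends only on $\delta$ and determines it. The exact dimensions are not determined by any finite list of discrete invariants that are constructible in families. We do not find the leading constant for $\dim R_n$ or for $r\ge3$, and we treat only type $A$.

Here is an outline of the proofs. The $A$-module $A$ degenerates to its normalization. Together with a filtration, this shows that $\dim R_n/n!$ and $h(n)$ differ by a bounded factor. For Theorem~\ref{thm:sl2}, we view $W(n\omega_1)^*$ as a space of functions of pairs of polynomials, and filter it by the degree of these polynomials. Each graded piece is divisible by a resultant, and we count the quotients. For Theorem~\ref{thm:W}, we apply the Gelfand--Tsetlin degeneration to jets. It produces a possible polynomial factor at each of $\binom r2$ vertices of a graph. An estimate on random words shows that only the top $r-1$ vertices contribute one. The same estimate gives the lower bound.

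Section~\ref{sec:prel} contains the notation and the degeneration to the normalization. We estimate $h(n)$ in Section~\ref{sec:H}. Theorems~\ref{thm:R} and~\ref{thm:sl2} are proved in Sections~\ref{sec:R} and~\ref{sec:sl2}. Section~\ref{sec:Q} studies the algebras attached to the graph, and Section~\ref{sec:W} deduces Theorem~\ref{thm:W}. Theorem~\ref{thm:v} is proved in Section~\ref{sec:v}.

\section{Preliminaries}\label{sec:prel}

The objects above depend only on the completed local ring at $0$ (see \cite{FL} for Weyl modules). We may therefore assume that
\[
 I=\prod_{p=1}^b t_p^{c_p}\C[t_p]\ \subset\ A\ \subset\ B=\prod_{p=1}^b\C[t_p],
\]
where $I$ is the conductor and $A/I$ is local. Then $\delta=\dim B/A\ge b-1$. The number $c=\sum c_p$ satisfies $c\le2\delta$ (\cite[IV.11]{Se}). We put $\gamma=\dim A/I=c-\delta$.

For a vector space $L$, put $S^nL=(L^{\otimes n})^{S_n}$. Let $\Lambda_n=\C[e_1,\dots,e_n]$ be the ring of symmetric polynomials in $n$ variables, with $e_0=1$ and $e_k=0$ for $k<0$. Then
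\begin{equation}\label{eq:SB}
 S^nB=\prod_{n_1+\dots+n_b=n}\Lambda_{n_1}\otimes\dots\otimes\Lambda_{n_b}.
\end{equation}
For $a\in B$, let $\sigma(a)=\sum 1\otimes\dots\otimes a\otimes\dots\otimes1\in S^nB$. The elements $\sigma(a)$ generate the algebra $S^nB$, and those with $a\in\m$ generate $S^nA$. For an $S^nA$-module $Y$, put $Y_\m=Y/\sum_{a\in\m}\sigma(a)Y$. Thus $R_n=(A^{\otimes n})_\m$, a finite-dimensional local algebra.

We write $\bar A=A/I^N$ and $\bar B=B/I^N$. Here $N$ is always taken so large that this truncation does not change the finite-dimensional spaces under discussion.

We shall often use the following duality. If $L$ is finite-dimensional, evaluation on $\phi^{\otimes n}$ identifies $(S^nL)^*$ with the homogeneous polynomials of degree $n$ in $\phi\in L$. If $L$ is an $\bar A$-module, the transpose of $\sigma(a)$ is the vector field $\phi\mapsto a\phi$. Hence $(S^nL)_\m$ is dual to the polynomials of degree $n$ that are invariant under the unipotent group $1+\m\subset\bar A^\times$. The same applies to tensor products of symmetric powers.

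For representations of a finite group, $Y\le Y'$ means that $Y$ is isomorphic to a submodule of $Y'$. The next lemma uses a degeneration familiar from compactified Jacobians (cf.\ \cite{Rego}).

\begin{lemma}\label{lem:norm}
Let $S$ be a subgroup of $S_n$, and let $Y$ be a finite-dimensional $S$-equivariant $A^{\otimes n}$-module supported at $(0,\dots,0)$. Then $Y\le Y\otimes_{A^{\otimes n}}B^{\otimes n}$ as $S$-modules.
\end{lemma}

\begin{proof}
Take $N$ such that $I^{N-1}$, in any tensor factor, kills $Y$. Let $Z$ be the closure of the $\bar B^\times$-orbit of $\bar A$ in the Grassmannian of $\bar B$. Each point of $Z$ has the form $L/I^N$ for an $A$-module $L$ with $I\subset L\subset B$. Since $I^N\subset I^{N-1}L$, we have
\[
 Y\otimes_{A^{\otimes n}}L^{\otimes n}=Y\otimes_{A^{\otimes n}}(L/I^N)^{\otimes n}.
\]
These spaces are the fibers of a coherent sheaf on $Z$ with an action of $S$. So their multiplicities are upper semicontinuous. On the orbit they are isomorphic to $Y$.

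By Borel's theorem, $\bar B^\times$ has a fixed point in $Z$. At this point $L$ is an ideal of $B$ of finite codimension, so $L\simeq B$.
\end{proof}

\section{The algebra $H_n$}\label{sec:H}

\begin{definition}
Put $H_n=(S^nB)_\m$, so that $h(n)=\dim H_n$.
\end{definition}

The dual $H_n^*$ consists of the $(1+\m)$-invariant polynomials of degree $n$ on $\bar B$. Since $u(1+I)=u+I$ for every unit $u$, they factor through $B/I$. Therefore
\begin{equation}\label{eq:HI}
 H_n=(S^n(B/I))_\m .
\end{equation}

\begin{proposition}\label{prop:h}
For $n\ge1$ we have $(n/16\delta)^\delta\le h(n)\le\binom{n+\delta}\delta$. The limit $v(A)=\lim h(n)/n^\delta$ exists.
\end{proposition}

\begin{proof}
Let $L\subset B/I$ be the sum of $\C1$ and a complement of $A/I$. The multiplication $(1+\m)\times L\to B/I$ is a submersion at $(1,1)$. So restriction embeds the graded algebra $\bigoplus H_n^*$ in $\C[L]$, a polynomial ring in $\delta+1$ variables. This gives the upper bound. By Kaveh and Khovanskii \cite{KK}, for any graded subalgebra of such a ring that is nonzero in degree one, the Hilbert function divided by $n^\delta$ converges.

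For the lower bound we use an inequality of Golod--Shafarevich type. Grade $B/I$ and $S^n(B/I)$ by giving $t_p^k$ the weight $k/c_p$, and filter them decreasingly by weight. Fix $0<z<1$. For a filtered space $Y$, put $\chi(Y)=\sum_wz^w\dim\operatorname{gr}^wY$.

Let $Y$ be a quotient algebra of $S^n(B/I)$, and let $a\in B/I$ have order $w$. Multiplication by $\sigma(a)$ raises orders by at least $w$, so $\chi(\sigma(a)Y)\le z^w\chi(Y)$. Hence
\begin{equation}\label{eq:GS}
 \chi(Y/\sigma(a)Y)\ge(1-z^w)\chi(Y).
\end{equation}
We start from
\[
 \chi(S^n(B/I))=\sum_{n_1+\dots+n_b=n}\ \prod_{p=1}^b\prod_{k=1}^{c_p-1}\frac{1-z^{(n_p+k)/c_p}}{1-z^{k/c_p}}
\]
and apply \eqref{eq:GS} to a basis of $\m/I$ adapted to the filtration. This cancels $c-\delta-1$ of the $c-b$ denominators. Each of the remaining ones is at most $1-z$. Therefore
\[
 h(n)\ge(1-z)^{-(\delta-b+1)}\sum_{n_1+\dots+n_b=n}\ \prod_{p}\prod_{k=1}^{c_p-1}\big(1-z^{(n_p+k)/c_p}\big).
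\]
Take $z=\exp(-2c/n)$, so that $1-z\le4\delta/n$. Keep only the terms with $n_p\ge\lfloor nc_p/2c\rfloor$ for all $p$. Their number is at least $\binom{\lceil n/2\rceil+b-1}{b-1}\ge(n/4\delta)^{b-1}$. Each has at most $2\delta$ factors, and each factor exceeds $1/2$. Thus $h(n)\ge4^{-\delta}(n/4\delta)^\delta$.
\end{proof}

\section{The structure of $R_n$}\label{sec:R}

\begin{proposition}\label{prop:R}
As $S_n$-modules,
\begin{gather}
 \Ind_{S_{n-1}}^{S_n}R_{n-1}\ \le\ R_n\ \le\ h(n)\,\C[S_n],\label{eq:R1}\\
 h(n)\,\C[S_n]\ \le\ \bigoplus_{k=0}^n\Ind_{S_k\times S_{n-k}}^{S_n}\big((\C^\delta)^{\otimes k}\boxtimes R_{n-k}\big).\label{eq:R2}
\end{gather}
\end{proposition}

\begin{proof}
For a point $x\ne0$ of $M$, the fiber of the finite $S^nA$-module $A^{\otimes n}$ at $(n-1)[0]+[x]$ is $\Ind_{S_{n-1}}^{S_n}R_{n-1}$. Letting $x$ tend to $0$ gives the first inequality.

By \eqref{eq:SB} and Chevalley's theorem, $B^{\otimes n}\simeq S^nB\otimes\C[S_n]$ as an equivariant $S^nB$-module. Hence $(B^{\otimes n})_\m\simeq h(n)\C[S_n]$. Lemma~\ref{lem:norm} with $Y=R_n$ gives the second inequality.

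Filter $B^{\otimes n}$ by the number of factors outside $A$. The $k$-th graded piece is induced from $(B/A)^{\otimes k}\otimes A^{\otimes n-k}$. Refine the filtration using the $\m$-adic filtration of $B/A$, so that $\m$ acts by zero on the first $k$ factors. Since $Y\mapsto Y_\m$ is right exact, we obtain \eqref{eq:R2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Put $\rho(n)=\dim R_n/n!$. By \eqref{eq:R1}, $\rho$ is nondecreasing and $\rho(n)\le h(n)$. By \eqref{eq:R2},
\[
 h(n)\le\sum_k\frac{\delta^k}{k!}\rho(n-k)\le\exp(\delta)\rho(n).
\]
Now use Proposition~\ref{prop:h} and $16\exp(1)<44$.
\end{proof}

\begin{corollary}\label{cor:low}
For $\Sl_r$,
\[
 (1-1/r)^{r\delta}\,r^nh(n)\le\dim W(n\omega_1)\le r^nh(n).
\]
\end{corollary}

\begin{proof}
Put $w(n)=\dim W(n\omega_1)$. By \eqref{eq:FL} and \eqref{eq:R1}, $rw(n-1)\le w(n)\le r^nh(n)$. By \eqref{eq:R2},
\[
 r^nh(n)\le\sum_k\dim S^k\C^{r\delta}\cdot w(n-k)\le(1-1/r)^{-r\delta}w(n).\qedhere
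\]
\end{proof}

\section{The local Weyl module for $\Sl_2$}\label{sec:sl2}

In this section $r=2$ and $W=W(n\omega_1)$. We show that the lower bound in Corollary~\ref{cor:low} is asymptotically exact. By \eqref{eq:FL}, $W^*$ is the space of $(1+\m)$-invariant polynomials of degree $n$ on $\bar A^2$.

Choose distinct $z_1,\dots,z_b\in\C$, and put $q=\prod(t-z_p)^{c_p}$. Identify $\bar B$ with $\C[t]/(q^N)$ by $t_p=t-z_p$. Let $\mathcal P_j$ be the space of polynomials of degree at most $j$. For $u\in\bar B^\times$, put
\[
 E_j(u)=\{P\in\mathcal P_j\mid uP\in\bar A\}.
\]
Then $\dim E_{c-1}(u)=\gamma$, and $E_j(u)=E_{c-1}(u)\oplus q\mathcal P_{j-c}$ for $j\ge c$.

Let $K_j$ be the space of $\Phi\in W^*$ such that $\Phi(uP_1,uP_2)=0$ for all $u$ and all $P_1,P_2\in E_j(u)$. These spaces decrease, and they vanish for large $j$. Write $\Res_j$ for the resultant of two elements of $\mathcal P_j$, regarded as binary forms of degree $j$. The next lemma is an analogue of the Berele--Regev factorization of hook Schur functions \cite{BR}.

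\begin{lemma}\label{lem:res}
Let $j>c$, $\Phi\in K_{j-1}$ and $u\in\bar B^\times$. Then $\Res_j(P_1,P_2)$ divides $\Phi(uP_1,uP_2)$ as a polynomial on $E_j(u)^2$.
\end{lemma}

\begin{proof}
The space $E_j(u)$ has no base point on $\mathbb P^1$, since it contains $q\mathcal P_{j-c}$ and a polynomial congruent to $u^{-1}$ modulo $q$. So the zero set of $\Res_j$ in $E_j(u)^2$ is the image of a vector bundle over $\mathbb P^1$. It is irreducible, and the pairs with a common root $x\in\C$ such that $q(x)\ne0$ are dense in it. For such a pair, $P_i/(t-x)\in E_{j-1}((t-x)u)$. Hence $\Phi(uP_1,uP_2)=0$.

It remains to find a simple zero of $\Res_j$. Fix $x$ as above. Take $P_1\in E_j(u)$ prime to $q$ with $P_1(x)=0$. Take $P_2=(t-x)qP$ monic of degree $j$, with $P$ prime to $P_1$. Then
\[
 \Res_j(P_1+\epsilon q,P_2)=\pm\prod_{P_2(y)=0}\big(P_1(y)+\epsilon q(y)\big)
\]
has a simple zero at $\epsilon=0$.
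\end{proof}

\begin{proposition}\label{prop:K}
For $j>c$,
\[
 \dim K_{j-1}/K_j\le\sum_{k\ge0}\dim S^k\C^{2\gamma}\cdot\dim S^{n-2j-k}\C^{2(j-c+1)}\cdot h\big(n+\delta(c+k)\big).
\]
Moreover, $\dim W^*/K_c$ is bounded by a polynomial in $n$.
\end{proposition}

\begin{proof}
Write $\mathcal P_{c-1}=E\oplus E'$ with $E=E_{c-1}(1)$. For $u\in\bar B$, let $\Delta(u)$ be the determinant of the map $E'\to B/A$, $P\mapsto uP$. Note that $\Delta(1)\neq0$. If $\Delta(u)\ne0$ and $\xi\in E$, there is a unique $\xi'\in E'$ with $u(\xi+\xi')\in\bar A$. Put $\tau_u\xi=\Delta(u)(\xi+\xi')$. By Cramer's rule, $\tau_u$ is a homogeneous polynomial of degree $\delta$ in $u$. It is invariant under $1+\m$, because this group acts unipotently on $B/A$. For general $u$, it is an isomorphism $E\to E_{c-1}(u)$.

Substitute $P_i=\tau_u\xi_i+q\eta_i$, with $\xi\in E^2$ and $\eta\in\mathcal P_{j-c}^2$. Then $\Phi'=\Phi(uP_1,uP_2)$ and $\Res_j$ become polynomials in $(u,\xi,\eta)$, invariant under $1+\m$ acting on $u$. Their degrees in $(\xi,\eta)$ are $n$ and $2j$. If $u,\xi,\eta$ have weights $1,-\delta,0$, their weights are $n$ and $0$. Since the spaces $E_j(u)$ form a vector bundle on $\bar B^\times$, we have $\Phi'=0$ if and only if $\Phi\in K_j$.

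Some monomial in $(\xi,\eta)$ of degree $c$ in $\xi$ has a nonzero coefficient $g(u)$ in $\Res_j$. Indeed, for $\xi_2=0$ the part of lowest degree in $\xi_1$ is
\[
 \pm\prod_p(\tau_u\xi_1)(z_p)^{c_p}\cdot\Res(q\eta_1,\eta_2)\ne0 .
\]
The polynomial $g$ is invariant of degree $\delta c$. For $\Phi\in K_{j-1}$, Lemma~\ref{lem:res} shows that $\Res_j$ divides $\Phi'$ over the field $\C(u)$. By Gauss's lemma, $\Psi=g\Phi'/\Res_j$ is a polynomial.

The linear map $\Phi\mapsto\Psi$ has kernel $K_j$. The polynomial $\Psi$ has degree $n-2j$ in $(\xi,\eta)$ and weight $n+\delta c$. So the coefficient of a monomial of degree $k$ in $\xi$ is an invariant of degree $n+\delta(c+k)$ in $u$. This gives the inequality.

For $j=c$, count the coefficients of $\Phi'$ itself. There are polynomially many, and each lies in some $H^*_{n+\delta k}$ with $k\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sl2}]
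From $\sum_{i\ge0}z^{2i}(1-z)^{-2i-2}=(1-2z)^{-1}$ we get $\sum_{i\ge0}\dim S^{m-2i}\C^{2i+2}=2^m$ for $m\ge0$. Summing Proposition~\ref{prop:K} over $j$ gives
\[
 \dim W\le2^{n-2c}\sum_{k\ge0}2^{-k}\dim S^k\C^{2\gamma}\cdot h\big(n+\delta(c+k)\big)+n^{O(1)} .
\]
Divide by $2^nn^\delta$. By Proposition~\ref{prop:h} and dominated convergence, the right side tends to $4^{-c}4^\gamma v(A)=4^{-\delta}v(A)$. Corollary~\ref{cor:low} gives the matching lower bound.
\end{proof}

\section{Generalization of the algebra $H_n$}\label{sec:Q}

In this section, the letters $C$ and $\theta$ denote positive constants that depend only on $r$ and $\delta$, with $\theta<1$.

Consider the graph with vertices $(s,i)$, where $2\le s\le r$ and $1\le i\le s-1$. We call $s$ the level. Two arrows leave $(s,i)$, one towards $(s-1,i)$ and one towards $(s-1,i-1)$. If the target is not a vertex, the arrow is kept and has a free end. Let $\E$ be the set of arrows. To an arrow $\alpha$ from $(s,i)$ towards $(s-1,i')$ we attach
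\[
 \pi_\alpha=\binom{s-1}{i'}\Big/\binom si\ \ge\ \frac1r .
\]
The two numbers attached to the arrows leaving a vertex add up to $1$.

A \emph{flow of type $\lambda$} is a family $\bn=(n_\alpha)\in\mathbb Z_{\ge0}^\E$ whose outflow at $(r,i)$ is $\lambda_i$, and whose outflow equals its inflow at every other vertex. For every such flow,
\begin{equation}\label{eq:pi}
 \prod_\alpha\pi_\alpha^{n_\alpha}=d(\lambda)^{-1}.
\end{equation}
In $\bigotimes_\alpha S^{n_\alpha}B$, let $\sigma_\alpha(a)$ be $\sigma(a)$ placed in the factor $\alpha$. For a vertex $f$, put
\[
 \partial_f(a)=\sum_{\alpha\text{ leaving }f}\sigma_\alpha(a)-\sum_{\alpha\text{ entering }f}\sigma_\alpha(a).
\]

\begin{definition}
Let $Q(\bn)$ be the quotient of $\bigotimes_\alpha S^{n_\alpha}B$ by the ideal generated by all $\partial_f(a)$ with $a\in\m$. Let $Q'(\bn)$ be its quotient by all $\partial_f(a)$ with $a\in B$ and $f$ of level less than $r$.
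\end{definition}

Let $F_k\subset B^{\otimes n}$ be the ideal spanned by the pure tensors with at most $k$ factors outside $I$, and put $F_{-1}=0$. We use the same symbol for its intersection with $S^nB$, or with $\bigotimes S^{n_\alpha}B$ when $n=\sum n_\alpha$. Put $h(\lambda)=\prod_ih(\lambda_i)$. The aim of this section is the following proposition.

\begin{proposition}\label{prop:Q}
With sums over the flows of type $\lambda$, we have
\[
 \sum_\bn\dim Q(\bn)\le C\,d(\lambda)h(\lambda),\qquad
 \sum_\bn\dim Q'(\bn)/F_kQ'(\bn)\le\epsilon_k\,d(\lambda)h(\lambda).
\]
Here $\epsilon_k$ depends only on $k,r,\delta$, and tends to $0$ as $k\to\infty$.
\end{proposition}

\begin{lemma}\label{lem:fil}
The ideal $F_k$ of $S^nB$ is generated by $F_k^A=F_k\cap S^nA$. There are $S^nA$-submodules $0=N_{-1}\subset N_0\subset\dots\subset N_n=S^nB$ such that $N_k/N_{k-1}$ has at most $(k+1)^c$ generators and is killed by $F^A_{k-1}$.
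\end{lemma}

\begin{proof}
Let $B'$ be a complement of $I$ in $B$. Let $Z_j$ be the span of the products of at most $j$ elements $\sigma(x)$ with $x\in B'$. Denote symmetrized tensors by brackets. We claim that for $j\le k\le n$, $x_i\in B$ and $y_i\in I$,
\[
 [x_1,\dots,x_j,1^{k-j},y_1,\dots,y_{n-k}]\in Z_jF_k^A .
\]
We use induction on $j$; the case $j=0$ is clear. If $x_j\in I$, the tensor has the same form with parameters $(j-1,k-1)$. If $x_j\in B'$, multiply $[x_1,\dots,x_{j-1},1^{k-j+1},y_1,\dots,y_{n-k}]$ by $\sigma(x_j)$. The result is $k-j+1$ times our tensor, plus tensors with parameters $(j-1,k)$. This proves the claim.

Thus $F_k=Z_kF_k^A$. Put $N_k=Z_k\cdot S^nA$. Then $F^A_{k-1}N_k\subset F_{k-1}\subset N_{k-1}$.
\end{proof}

Let $J_l\subset S^nB$ be the ideal with the following $(l+1)^b$ generators. They are indexed by $0\le l_1,\dots,l_b\le l$, and their components in \eqref{eq:SB} are $\bigotimes_p e_{n_p-l_p}^{c_p}$. A monomial of $e_{n_p-l_p}^{c_p}$ has at most $c_pl_p$ exponents smaller than $c_p$. Hence
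\begin{equation}\label{eq:JF}
 J_l\subset F_{cl}.
\end{equation}

We now describe the passage through one level. Fix the level $s$ and the outflows $n_f$ at its vertices. Let $Y$ be a finite-dimensional $\bigotimes_fS^{n_f}B$-module, supported on divisors that lie over $0\in M$. Let $\bk=(n_\alpha)$ be a way of splitting each $n_f$ between the two arrows leaving $f$. Put
\[
 Y_\bk=Y\otimes_{\bigotimes_fS^{n_f}B}\bigotimes_\alpha S^{n_\alpha}B,\qquad\pi^\bk=\prod_\alpha\pi_\alpha^{n_\alpha}.
\]
Since $S^aB\otimes S^{n-a}B$ is projective of rank $\binom na$ over $S^nB$, we have
\begin{equation}\label{eq:step}
 \sum_\bk\pi^\bk\dim Y_\bk=\dim Y .
\end{equation}
If $\Sigma$ is a set of arrows leaving level $s$ and $n=\sum_{\alpha\in\Sigma}n_\alpha$, then $S^nB\subset\bigotimes_{\alpha\in\Sigma}S^{n_\alpha}B$ acts on $Y_\bk$. We write $J_l^\Sigma$ and $F_k^\Sigma$ for its ideals $J_l$ and $F_k$.

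\begin{lemma}\label{lem:key}
Let $\Sigma$ consist of one arrow, or of two arrows with distinct sources. Then
\[
 \sum_\bk\pi^\bk\dim Y_\bk/J_l^\Sigma Y_\bk\le C\theta^l\dim Y .
\]
\end{lemma}

\begin{proof}
Since $J_l$ increases with $l$, we may assume that $l=4rm$ with $m\ge1$. By right exactness, we may assume that $\dim Y=1$. Then $Y$ is given by the multiplicities $\nu_{f,p}$ of the points $t_p=0$ in the divisor at $f$, and
\[
 \bigoplus_\bk Y_\bk=\bigotimes_{f,p}\ \bigoplus_{a=0}^{\nu_{f,p}}\Lambda(a,\nu_{f,p}),\qquad
 \Lambda(a,\nu)=(\Lambda_a\otimes\Lambda_{\nu-a})\otimes_{\Lambda_\nu}\C .
\]
Here $\Lambda_a$ and $\Lambda_{\nu-a}$ belong to the two arrows $\alpha,\alpha'$ leaving $f$. If one of them is in $\Sigma$, we call it $\alpha$.

The ring $\Lambda(a,\nu)$ is the cohomology of a Grassmannian. Put $x_j=e_{a-j}\in\Lambda_a$, so that $x_a=1$. The formal monomials $x_0^{\mu_0}\cdots x_a^{\mu_a}$ of degree $\nu-a$ give a basis, since they are unitriangular in the Schur basis. Encode such a monomial by the word
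\[
 (\alpha')^{\mu_0}\,\alpha\,(\alpha')^{\mu_1}\,\alpha\cdots\alpha\,(\alpha')^{\mu_a}
\]
of length $\nu$. With the weights $\pi^\bk$, a basis vector of $\bigoplus Y_\bk$ becomes a family of independent random words. Their letters are independent, with probabilities $\pi_\alpha$ and $\pi_{\alpha'}$.

Consider the factors $(f,p)$ where $f$ is the source of an arrow of $\Sigma$. Call such a factor \emph{long} if $\nu_{f,p}\ge2rm$, and \emph{short} otherwise. Filter the product of all factors that are not long by a composition series. Its total weight is $1$. It therefore suffices to bound the weighted dimension of the product of the long factors modulo $J_l^\Sigma$. In doing so, the variables of the short factors are set to zero, and their numbers $a<2rm$ are fixed.

Consider a summand in which $a\ge m$ in every long factor. For $0\le j<m$, let $l_p$ be $j$ times the number of long factors on the branch $p$, plus the sum of the numbers $a$ of its short factors. Then $l_p\le l$. The element $e_{n_p-l_p}$ becomes
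\[
 1,\qquad x_j,\qquad\text{or}\qquad\sum_ix_iy_{2j-i},
\]
according as the branch has no, one or two long factors. Here $y_i$ are the variables of the second one. The corresponding generator of $J_l^\Sigma$ is homogeneous in the variables of each long factor. Give $x_i$ and $y_i$ the weight $i^2$. Then this generator has a unique monomial of least weight, namely the product of $x_j^{c_p}$ over all long factors.

Modulo $J_l^\Sigma$, a basis monomial divisible by this product is a combination of basis monomials of greater weight. So the quotient is spanned by the basis monomials with the following property:
\begin{quote}
$(*)$ for every $j<m$, some long factor $(f,p)$ has $\mu_j<c_p$.
\end{quote}

In a long word, the expected number of letters $\alpha$ is at least $2m$. By Chernoff's bound, the probability that some long word has $a<m$ is at most $2b\exp(-m/4)$. Outside this event, $\mu_0,\dots,\mu_{m-1}$ do not change when the long words are extended to infinite random words. For infinite words the $\mu_j$ are independent, and $\mu_j\ge c_p$ has probability at least $r^{-c_p}$. Therefore $(*)$ has probability at most $(1-r^{-2c})^m$ for them. The required sum is at most $2b\exp(-m/4)+(1-r^{-2c})^m$.
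\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
We build $Q(\bn)$ level by level, starting from $Y=\bigotimes_iH_{\lambda_i}$ at level $r$. A step from level $s$ replaces $Y$ by
\[
 Y_\bk^+=Y_\bk\otimes_{\bigotimes_fS^{n_f}A}\bigotimes_fS^{n_f}B .
\]
Here $f$ runs over the vertices of level $s-1$, and $S^{n_f}A$ acts on $Y_\bk$ through the set $\Sigma_f$ of the two arrows entering $f$. The last tensor factor gives the module structure for the next step. The module $Y_\bk^+$ is again supported over $0$. After the step from level $2$ we obtain $Q(\bn)$.

By Lemma~\ref{lem:fil},
\[
 \dim Y_\bk^+\le\sum_{(k_f)}\ \prod_f(k_f+1)^c\cdot\min_f\dim Y_\bk/F^{\Sigma_f}_{k_f-1}Y_\bk
\]
for $s>2$, while $Y_\bk^+=Y_\bk$ for $s=2$. By Lemma~\ref{lem:key} and \eqref{eq:JF}, the sum of the minimum over $\bk$, with weights $\pi^\bk$, is at most $C\theta^{\max k_f/c}\dim Y$. The resulting series in $(k_f)$ converges. Thus $\sum_\bk\pi^\bk\dim Y^+_\bk\le C\dim Y$. Applying this $r-1$ times and using \eqref{eq:pi}, we get the first inequality.

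The algebra $Q'(\bn)$ is built in the same way, with $Y_\bk$ in place of $Y_\bk^+$. Fix an arrow $\alpha$. Using Lemma~\ref{lem:key} at its level and \eqref{eq:step} at the other levels, we obtain
\[
 \sum_\bn\dim Q'(\bn)/J_l^{\{\alpha\}}Q'(\bn)\le C\theta^ld(\lambda)h(\lambda).
\]
If an ideal $J$ has $g$ generators, then $\dim Y/JJ'Y\le\dim Y/JY+g\dim Y/J'Y$. By \eqref{eq:JF}, $\prod_\alpha J_l^{\{\alpha\}}\subset F_k$ for $l=\lfloor k/(c|\E|)\rfloor$. So the second inequality holds with the factor $|\E|(l+1)^{b|\E|}C\theta^l$. It tends to $0$ uniformly for $b,c\le2\delta$.
\end{proof}

\section{The local Weyl module for $\Sl_r$}\label{sec:W}

Let $G=SL_r$, with maximal torus $T$ and maximal unipotent subgroup $U$, and put $X=G/U$. For $D=\bar A$ or $\bar B$, the $D$-points of $X$ form a smooth variety $X(D)=G(D)/U(D)$. Let $\mathcal O(D)$ be the space of regular functions on $X(D)$ that have weight $\lambda$ under the right action of $T$ and are invariant under $\ker(T(\bar A)\to T)$.

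\begin{lemma}\label{lem:BW}
We have $\mathcal O(\bar A)\simeq W(\lambda)^*$. The space $\mathcal O(\bar B)$ has a subspace of dimension $d(\lambda)h(\lambda)$.
\end{lemma}

\begin{proof}
The group $G(D)$ is simply connected, and its Lie algebra is perfect. So finite-dimensional $(\g\otimes D)$-modules are rational $G(D)$-modules. The matrix coefficients $g\mapsto\ell(gv_0)$ embed $W(\lambda)^*$ in $\mathcal O(\bar A)$. Conversely, the dual of a finite-dimensional submodule of $\mathcal O(\bar A)$ is generated by evaluation at $1$, which satisfies the relations of $v_0$. This proves the first statement.

The global Weyl module of $\g\otimes B$ is a finitely generated module over the reduced algebra $\bigotimes_iS^{\lambda_i}B$ (\cite{CFK}). On its generator, the $i$-th simple coroot tensored with $a$ acts as $\sigma(a)$ in the $i$-th factor. Its fibers are local Weyl modules on a smooth curve, and all have dimension $d(\lambda)$ (\cite{CL,FL}). Hence it is projective. Its tensor product with $\bigotimes_iH_{\lambda_i}$ is therefore a cyclic $(\g\otimes\bar B)$-module of dimension $d(\lambda)h(\lambda)$. The matrix coefficients of the cyclic vector lie in $\mathcal O(\bar B)$.
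\end{proof}

Gelfand--Tsetlin patterns $(x_{s,i})$ for $\Sl_r$ correspond to flows. The two arrows leaving $(s,i)$ carry $x_{s-1,i}-x_{s,i+1}$ and $x_{s,i}-x_{s-1,i}$. The Gelfand--Tsetlin degeneration (\cite{GL,KM}, \cite[Chapter 14]{MS}) is a $T$-stable filtration of $\C[X]$ whose associated graded algebra is the algebra of the monoid of all flows. For smooth curves, these patterns and degenerations were applied to Weyl modules in \cite{CL} and \cite{Ma}.

At each vertex, let $u\in D^\times$ act on $D^\E$ by $u$ on the arrows leaving it and by $u^{-1}$ on the arrows entering it. Let $\mathcal O_0(D)$ be the space of polynomials on $D^\E$ with two properties. Their multidegrees are flows of type $\lambda$. They are invariant under $1+\m$ at each vertex of level $r$, and under $D^\times$ at every other vertex.

\begin{lemma}\label{lem:deg}
For every finite-dimensional subspace $K\subset\mathcal O(D)$, there is a subspace $K_0\subset\mathcal O_0(D)$ of the same dimension. If $D=\bar B$ and the elements of $K$ vanish to order greater than $k$ along $X(\bar A)$, then those of $K_0$ vanish to order greater than $k$ along $\bar A^\E$.
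\end{lemma}

\begin{proof}
The Rees construction gives a flat $(T\times\C^\times)$-equivariant family over the line with coordinate $\epsilon$. It is trivial over $\epsilon\ne0$, with fiber $\operatorname{Spec}\C[X]$. Its special fiber is the normal toric variety $X_0$ of the cone of flows. Let $\mathcal X$ be the smooth locus of the family. The $D$-points of its fibers form a variety $\mathcal X(D)$, smooth over the line, with irreducible fibers.

The complement of $X$ in $\operatorname{Spec}\C[X]$ has codimension at least two. So a nonzero $\Phi\in K$ defines a regular function on the part $\epsilon\ne0$ of $\mathcal X(D)$. There is a unique integer $m$ such that $\epsilon^m\Phi$ is regular on $\mathcal X(D)$ and has nonzero restriction $\Phi_0$ to the special fiber. Choose a basis of $K$ adapted to the filtration by $m$. The resulting functions $\Phi_0$ are linearly independent, because different values of $m$ give different weights of $\C^\times$. They inherit the transformation rule under $T(\bar A)$. They also inherit the lower bound on the order of vanishing, since $\mathcal X(\bar A)$ is a closed subvariety of $\mathcal X(\bar B)$ that is smooth over the line.

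Each vertex has two outgoing arrows, and each vertex below level $r$ has two incoming ones. So for every $\alpha$ there is a flow that vanishes on $\alpha$ and on no other arrow. Thus $n_\alpha=0$ is a facet of the cone. Let $\Omega\subset\C^\E$ be the set of points with at most one zero coordinate. The monomial map $\C^\E\to X_0$ sends $\Omega$ into orbits of codimension at most one, hence into the smooth locus. The induced map on $D$-points is equivariant and dominant. The complement of $\Omega(D)$ in $D^\E$ has codimension two. So the functions $\Phi_0$ pull back to linearly independent polynomials on $D^\E$ with the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
By Proposition~\ref{prop:h}, it suffices to compare $\dim W(\lambda)$ with $d(\lambda)h(\lambda)$.

We begin with the upper bound. For a flow $\bn$, let $Y(\bn)$ be the quotient of $\bigotimes_\alpha A^{\otimes n_\alpha}$ by all $\partial_f(a)$ with $a\in\m$. Descending through the levels, we see that it is supported at the origin. Put $S=\prod S_{n_\alpha}$. By the duality of Section~\ref{sec:prel}, the part of $\mathcal O_0(\bar A)$ of multidegree $\bn$ is dual to $Y(\bn)^S$. Lemma~\ref{lem:norm} gives $\dim Y(\bn)^S\le\dim Q(\bn)$. By Lemmas~\ref{lem:BW} and~\ref{lem:deg} and Proposition~\ref{prop:Q},
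\[
 \dim W(\lambda)\le\sum_\bn\dim Q(\bn)\le C\,d(\lambda)h(\lambda).
\]

For the lower bound, fix $k$ with $\epsilon_k\le1/2$. Let $V\subset\mathcal O(\bar B)$ have dimension $d(\lambda)h(\lambda)$. Let $K\subset V$ consist of the functions that vanish to order greater than $k$ along $X(\bar A)$. The polynomials in $K_0$ vanish to order greater than $k$ along $(I/I^N)^\E\subset\bar A^\E$. So they are linear forms on $\bigoplus_\bn Q'(\bn)/F_kQ'(\bn)$. By Proposition~\ref{prop:Q}, $\dim K\le\frac12\dim V$.

Choose a basis of a complement of $\g\otimes\bar A$ in $\g\otimes\bar B$. Through the left action, it gives $\delta\dim\g$ vector fields that span the normal bundle of $X(\bar A)$. For each ordered monomial $\xi$ of degree at most $k$ in these fields, $\Phi\mapsto(\xi\Phi)|_{X(\bar A)}$ maps $V$ to $\mathcal O(\bar A)$. The common kernel of these maps is $K$. Hence
\[
 \tfrac12\,d(\lambda)h(\lambda)\le\binom{\delta\dim\g+k}{k}\dim W(\lambda).\qedhere
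\]
\end{proof}

\section{The invariant $v(A)$}\label{sec:v}

\begin{proof}[Proof of Theorem~\ref{thm:v}(1)]
For the coordinate axes, $\m=I$ and $\dim B/I=\delta+1$. So $h(n)=\binom{n+\delta}\delta$ by \eqref{eq:HI}.

For both double points, $A/I=\C[x]/(x^\delta)$, and $B/I$ is free of rank two over it. Thus $H_n$ is the space of coinvariants of $S^n(\C^\delta\oplus\C^\delta)$ under the centralizer of a regular nilpotent element of $\Sl_\delta$. For a representation of the adjoint group, Kostant's theorem \cite{Ko} says that this space has the dimension of the zero weight space. Hence $h(\delta k)=(k+1)^\delta$, and $v(A)=\delta^{-\delta}$.
\end{proof}

In particular, $\dim W(n\omega_1)\sim2^n(n/4\delta)^\delta$ for $\Sl_2$ at every reduced double point. For the node this agrees with Kuwabara's formula.

The second part rests on the unipotent groups of Nagata \cite{Na} and their relation to blow-ups (cf.\ \cite{Mu}). Let $\ell_1,\dots,\ell_b$ span $\C^3$ and represent distinct points of $\mathbb P^2$. Put
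\begin{equation}\label{eq:nag}
 A=\C+\Big\{(u_pt_p)_p\ \Big|\ u\in\C^b,\ \sum u_p\ell_p=0\Big\}+\prod_pt_p^2\C[t_p].
\end{equation}
This is a curve singularity with $b$ branches and $\delta=b+2$. On the blow-up of $\mathbb P^2$ at the $b$ points, let $E_0$ be the class of a line and let $E_p$ be the exceptional classes.

\begin{proposition}\label{prop:vol}
For the algebra \eqref{eq:nag},
\[
 v(A)=\frac12\int\operatorname{vol}\Big(xE_0-\sum_p(x-a_p)E_p\Big)\,dx\,da_1\cdots da_{b-1},
\]
where the integral is over $0\le x\le1$, $a_p\ge0$, $\sum_{p=1}^ba_p=1$.
\end{proposition}

\begin{proof}
We have $S^m(\C[t]/(t^2))=\C[\sigma(t)]/(\sigma(t)^{m+1})$. So \eqref{eq:HI} gives
\[
 H_n=\bigoplus_{n_1+\dots+n_b=n}\operatorname{Sym}(\C^3)/\langle\ell_1^{n_1+1},\dots,\ell_b^{n_b+1}\rangle .
\]
Each summand vanishes in degrees above $n$. Its part of degree $j$ is dual to the forms of degree $j$ with multiplicity at least $j-n_p$ at the $p$-th point (\cite{EI}). Hence
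\begin{equation}\label{eq:fat}
 h(n)=\sum_{n_1+\dots+n_b=n}\ \sum_{j=0}^nh^0\Big(jE_0-\sum_p(j-n_p)E_p\Big).
\end{equation}
The volume $\operatorname{vol}(L)=\lim2h^0(mL)/m^2$ is continuous in $L$, and $h^0$ is nondecreasing in the coefficient of each of $E_0,\dots,E_b$. Therefore $h^0(L)=\frac12\operatorname{vol}(L)+o(n^2)$ uniformly for the classes in \eqref{eq:fat}. After division by $n^{b+2}$, the sum becomes a Riemann sum for the integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:v}(2)]
Take $b=9$, and let the points vary over the configurations that lie on a unique cubic $\Gamma$, assumed smooth. By semicontinuity, every $h^0$, and hence every volume, takes its least value at a very general configuration. We also write $\Gamma$ for the strict transform of the cubic. It is anticanonical and nef. For $k\ge1$, put
\[
 L_k=E_0-E_1-E_2-E_3+k\Gamma .
\]
Then $L_k^2=-2$ and $L_k\cdot\Gamma=0$.

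At a very general configuration, restriction of line bundles to $\Gamma$ is injective. If $L_k$ were pseudoeffective, the negative part of its Zariski decomposition would be nonzero. Its components would be disjoint from $\Gamma$, contradicting injectivity. So $L_k+\epsilon E_0$ has volume zero for small $\epsilon>0$.

Now suppose that $L_k|_\Gamma$ is trivial. Since $H^2(L_k-\Gamma)=H^0(-L_k)^*=0$, the group $H^1(L_k)$ surjects onto $H^1(\mathcal O_\Gamma)\ne0$. We also have $\chi(L_k)=0$ and $H^2(L_k)=0$. So $L_k$ is effective, and $L_k+\epsilon E_0$ has positive volume. A positive multiple of this class lies in the domain of integration in Proposition~\ref{prop:vol}. By continuity of the volume, $v(A)$ exceeds its very general value.

Finally, fix $\Gamma$ and the first eight points. Then $L_k|_\Gamma$ is trivial for $k^2$ positions of the ninth point on $\Gamma$. As $k$ varies, these configurations form a Zariski dense set.
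\end{proof}

\end{document}
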